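\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[A characterization of monoids of weighted zero-sum sequences]{A characterization of monoids of weighted zero-sum sequences and of the multiplicative relations between norms in Galois number fields}
\author{Claude}
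\date{Autonomous unpublished manuscript}

\begin{abstract}
A submonoid $H$ of a free abelian monoid with basis $P$ satisfies the exchange law if $p_1\cdots p_m\in H$ and $p_1a_1,\ldots,p_ma_m\in H$, with all $p_i\in P$, imply $a_1\cdots a_m\in H$. We prove that this law characterizes the monoids defined by zero-sums with a group of automorphisms as weights. If $P$ is finite and every $p\in P$ has a power in $H$, then the underlying abelian group can be chosen finite, and $H$ is realized by the norms of algebraic integers of a Galois number field. As applications, we determine all monoids of weighted zero-sum sequences over subsets of finite abelian groups up to isomorphism. They include all numerical monoids and all monoids of product-one sequences over finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Zero-sum problems with weights go back to Adhikari et al. \cite{ACFKP}, and Zeng and Yuan \cite{ZY} allowed homomorphisms as weights. Boukheche, Merito, Ordaz, and Schmid \cite{BMOS} began the study of the associated monoids $\B_\Gamma(G_0)$. They showed that these are C-monoids if the group is finite, and that they govern factorizations in the norm monoids of Galois number fields, which Coykendall \cite{Co} had studied as normsets. Geroldinger, Halter-Koch, and Zhong \cite{GHZ} extended this transfer to orders and to binary quadratic forms, and proved that the new monoids are rarely (weakly or transfer) Krull. They also noticed close parallels with monoids of product-one sequences over non-abelian groups. Later work has concentrated on plus-minus weights \cite{FGRZ,GK,MOS}.

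Without weights, the scope of the theory is known exactly. The submonoids of a free abelian monoid that are defined by a zero-sum condition are the saturated ones, and up to isomorphism these are the reduced Krull monoids \cite[Chapter 2]{GH}. With weights, the cited papers give examples and necessary conditions, but we know of no characterization. Which monoids can be described by weighted zero-sums, and which of them occur in number fields?

We answer both questions. Let $H$ be a submonoid of the free abelian monoid $\F(P)$, and consider the following \emph{exchange law}, where $p_i\in P$ and $a_i\in\F(P)$:
\[
p_1\cdots p_m\in H\ \text{ and }\ p_1a_1,\ldots,p_ma_m\in H\quad\Longrightarrow\quad a_1\cdots a_m\in H.\tag{E}
\]
It is easy to see that norms in a Galois number field obey (E). For instance, if $30$, $14$, $33$, and $65$ are absolute values of norms of integers, then so is $7\cdot11\cdot13$. Our main result is the converse (Theorems \ref{finite} and \ref{fields}). For finite $P$ it reads as follows.

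\smallskip
\emph{The monoid $H$ satisfies {\rm(E)} and contains a power of every $p\in P$ if and only if it is defined by $\Gamma$-weighted zero-sums over a finite abelian group $G$, for a subgroup $\Gamma\subset\Aut(G)$. This holds if and only if, after identifying $P$ with a suitable set of prime numbers, $H$ consists precisely of those elements of $\F(P)$ that are absolute values of norms of integers of a suitable Galois number field.}
\smallskip

In Section \ref{S3}, we show that (E) alone suffices if infinite groups are admitted. The passage to finite groups is the main step and is carried out in Section \ref{S4}. In Section \ref{S5}, we construct the number fields.

Section \ref{S6} contains applications. Every numerical monoid is the set of exponents $k$ for which $p^k$ is a norm, for some prime $p$ and some Galois number field (Corollary \ref{numerical}). Every C-monoid defined in a free abelian monoid has a transfer homomorphism to a monoid of weighted zero-sum sequences, and the monoids $\B_\Gamma(G_0)$ over finite groups are exactly the simplicial affine monoids (Theorem \ref{Cmon}). Monoids of product-one sequences are themselves monoids of weighted zero-sum sequences (Corollary \ref{productone}), so the two theories compared in \cite{GHZ} have a common framework.

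All realizations are over subsets $G_0$ of very large groups $G$. They do not settle the problems on the full monoid $\B_\pm(G)$ posed in \cite[Problems 6.7 and 6.10]{GHZ}.

\section{Background on monoids and weights}

Monoids are commutative and cancellative, and our terminology follows \cite{GH}. For $m\in\N_0$, we put $[1,m]=\{1,\ldots,m\}$. For a set $P$, let $\F(P)$ be the multiplicative free abelian monoid and $\Z^{(P)}$ the additive free abelian group with basis $P$. If $a\in\F(P)$, then $\mathsf v_p(a)$ is the exponent of $p$ in $a$, and $|a|=\sum_p\mathsf v_p(a)$.

\medskip\noindent
{\bf C-monoids.} Let $H\subset F=\F(P)$ be a submonoid. For $a,b\in F$, we write $a\sim b$ if, for all $x\in F$, the conditions $ax\in H$ and $bx\in H$ are equivalent. This is a congruence on $F$. If it has finitely many classes, then $H$ is a \emph{{\rm C}-monoid defined in} $F$. We call $H\subset F$ a \emph{root extension} if every $p\in P$ has a power $p^n\in H$ with $n\in\N$. The next lemma is known (compare \cite[Proposition 2.6]{CDG}).

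\begin{lemma}\label{dickson}
Let $P$ be finite and $H\subset F=\F(P)$ a root extension. Then there is $N\in\N$ with $p^N\in H$ and $p^N\sim p^{2N}$ for all $p\in P$. In particular, $H$ is a finitely generated {\rm C}-monoid defined in $F$.
\end{lemma}

\begin{proof}
Choose $n$ with $p^n\in H$ for all $p$, and write $a\preceq b$ if $b=ac^n$ for some $c\in F$. Then $H$ is closed upwards, and by Dickson's Lemma it has finitely many minimal elements. Any multiple $N$ of $n$ exceeding all exponents in these elements has the required property.
\end{proof}

\noindent
{\bf Weighted zero-sums.} Let $G$ be an additive abelian group, $G_0\subset G$, and $\emptyset\ne\Gamma\subset\End(G)$. Then $\B_\Gamma(G_0)$ consists of all $g_1\cdots g_\ell\in\F(G_0)$ such that $\sum_i\gamma_ig_i=0$ for suitable $\gamma_i\in\Gamma$.

A \emph{weighting} of a set $P$ consists of a group $\Gamma$, a $\Gamma$-module $G$, and a map $P\to G$, $p\mapsto[p]$. It is \emph{finite} if $\Gamma$ and $G$ are finite. For $a=p_1\cdots p_\ell\in\F(P)$, we put
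\[
\sigma_\Gamma(a)=\Gamma[p_1]+\ldots+\Gamma[p_\ell]\subset G,\qquad\text{with }\ \sigma_\Gamma(1)=\{0\}.
\]
We say that the weighting \emph{defines} the monoid $H=\{a\in\F(P)\colon0\in\sigma_\Gamma(a)\}$.

Here $\Gamma$ may be replaced by its image in $\Aut(G)$. Then $H$ is the preimage of $\B_\Gamma(G_0)$ under $\F(P)\to\F(G_0)$, where $G_0=\{[p]\colon p\in P\}$. By \cite[Proposition 2.3]{GHZ}, a surjection of bases induces a transfer homomorphism from the preimage of a submonoid onto that submonoid. Thus $H\to\B_\Gamma(G_0)$ is a transfer homomorphism, and it is an isomorphism if $[\,\cdot\,]$ is injective.

\begin{lemma}\label{basic}
Let $H\subset\F(P)$ be a submonoid.
\begin{enumerate}
\item If $H$ is a finite intersection of monoids defined by finite weightings, then $H$ is defined by a finite weighting.
\item If $H$ is defined by a weighting $(\Gamma,G,[\,\cdot\,])$ and $\Gamma$ is a subgroup of $\Sigma$, then $H$ is also defined by $(\Sigma,\operatorname{Ind}_\Gamma^\Sigma G,[\,\cdot\,])$.
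\item If $P$ is finite, $|P\cap H|\le1$, and $H$ is defined by a $($finite$)$ weighting, then $H$ is defined by a $($finite$)$ weighting for which $[\,\cdot\,]$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let the product of the groups act on the direct sum of the modules.

2. The induced module is $\bigoplus_ssG$, where $s$ runs through representatives of $\Sigma/\Gamma$. A vanishing sum $\sum_i s_i\gamma_i[p_i]$, with $\gamma_i\in\Gamma$, splits into vanishing subsums according to the value of $s_i$. Hence $p_1\cdots p_\ell$ is a product of elements of $H$. The other inclusion is clear.

3. Apply 2 with $\Sigma=\Gamma\times\Z/|P|\Z$, and move the elements $[p]$, within their orbits, into distinct summands. At most one of them is zero.
\end{proof}

\section{The exchange law and acyclic systems of relations}\label{S3}

Realization theorems in factorization theory often divide a free module by the desired relations and then check that no unwanted zero-sums arise, as in Kainrath's construction \cite{Ka}. We do the same with relations arranged along a tree. In Section \ref{S4} the relations will have constant terms, so we allow these from the start.

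\begin{definition}
Let $C$ be an additive abelian group. A submonoid $H\subset\F(P)\times C$ \emph{satisfies} (E) if, for all $m\in\N_0$, $p_i\in P$, $a_i\in\F(P)$, and $c,c_i\in C$,
\[
(p_1\cdots p_m,c)\in H\ \text{ and all }\ (p_ia_i,c_i)\in H\quad\Longrightarrow\quad\Bigl(a_1\cdots a_m,\ \sum_{i=1}^mc_i-c\Bigr)\in H.
\]
For $C=0$, this is the exchange law of the introduction.

An \emph{$H$-system} consists of a set $X$ of \emph{points}, a \emph{type map} $\mathsf t\colon X\to P$, and a set $\mathcal E$ of \emph{relations}. Every $e\in\mathcal E$ has a finite set of points $X_e\subset X$ and a constant $c_e\in C$ such that $\bigl(\prod_{x\in X_e}\mathsf t(x),c_e\bigr)\in H$. We put
\[
r_e=\sum_{x\in X_e}x+c_e\in\Z^{(X)}\oplus C.
\]
The \emph{incidence graph} has vertex set $X\uplus\mathcal E$ and joins $e$ to the points of $X_e$. The system is \emph{acyclic} if this graph is a forest.
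\end{definition}

\begin{lemma}\label{forest}
Suppose that $H\subset\F(P)\times C$ satisfies {\rm(E)}, and let $(X,\mathsf t,\mathcal E)$ be an acyclic $H$-system. If $y_1,\ldots,y_\ell\in X$ are not necessarily distinct points, $c\in C$, and
\[
y_1+\ldots+y_\ell+c\in\langle r_e\colon e\in\mathcal E\rangle,
\]
then $(\mathsf t(y_1)\cdots\mathsf t(y_\ell),c)\in H$.
\end{lemma}

\begin{proof}
Write $y_1+\ldots+y_\ell+c=\sum_en_er_e$ with $n_e\in\Z$. For every $e$, take $|n_e|$ \emph{nodes}. Each of them carries the sign of $n_e$, the constant $c_e$, and one \emph{slot} of type $\mathsf t(x)$ at every $x\in X_e$.

At a point $x$, the number of positive slots minus the number of negative slots is $|\{j\colon y_j=x\}|\ge0$. So we can match the negative slots at $x$ injectively with positive slots at $x$. The unmatched slots have types $\mathsf t(y_1),\ldots,\mathsf t(y_\ell)$, and the signed sum of all constants is $c$.

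The matched pairs are the edges of a finite multigraph on the nodes. A cycle in it would give a closed walk $e_1,x_1,e_2,x_2,\ldots,x_k,e_1$ in the incidence graph. Consecutive relations in this walk are distinct because they have opposite signs. Consecutive points are distinct because a node has only one slot at each point. A forest has no such walk, so the multigraph is a forest.

Define the \emph{label} of a node to be the pair formed by the product of the types of its slots and its constant. All labels lie in $H$. Take a negative node, with label $(p_1\cdots p_m,c')$. All its slots are matched, so it has $m$ distinct positive neighbors, with labels $(p_ia_i,c_i)$. Contract these $m+1$ nodes to one positive node, which keeps the other slots of the neighbors and has constant $\sum_ic_i-c'$. By (E), its label lies in $H$.

The new graph is again a forest in which every negative slot is matched with a positive slot of the same type. The unmatched slots and the signed sum of the constants have not changed. By repeating this step we arrive at isolated positive nodes. The product of their labels is $(\mathsf t(y_1)\cdots\mathsf t(y_\ell),c)$.
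\end{proof}

\begin{theorem}\label{general}
A submonoid $H\subset\F(P)$ is defined by a weighting if and only if it satisfies {\rm(E)}.
\end{theorem}

\begin{proof}
Let $H$ be defined by a weighting, and suppose that $\sum_{i=1}^m\gamma_i[p_i]=0$ and $p_ia_i\in H$ for all $i$. The set $\sigma_\Gamma(a_i)$ is $\Gamma$-invariant and meets $-\Gamma[p_i]$, so it contains $-\gamma_i[p_i]$. Summing over $i$ gives $0\in\sigma_\Gamma(a_1\cdots a_m)$.

Conversely, let $H$ satisfy (E). Write every $u\in H$ as $u=p_{u,1}\cdots p_{u,|u|}$, and let $\Gamma$ be the free group on symbols $t_{u,i}$, where $u\in H$ and $i\in[1,|u|]$. Put $X=\Gamma\times P$, with $\mathsf t(\lambda,p)=p$, and $\mathcal E=\Gamma\times H$. The points of $e=(\lambda,u)$ are
\[
x_{e,i}=(\lambda t_{u,i},p_{u,i})\qquad\text{for }i\in[1,|u|].
\]

Assume that a cycle of the incidence graph runs through distinct relations $e_h=(\lambda_h,u_h)$, $h\in[1,k]$, entering $e_h$ at the index $i_h$ and leaving it at the index $j_h\ne i_h$. Then $\prod_{h=1}^kt_{u_h,i_h}^{-1}t_{u_h,j_h}=1$. This word must admit a cancellation, so $(u_h,j_h)=(u_{h+1},i_{h+1})$ for some $h<k$. Since $x_{e_h,j_h}=x_{e_{h+1},i_{h+1}}$, we get $e_h=e_{h+1}$, a contradiction. Thus the system is acyclic.

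The group $\Gamma$ acts by left multiplication on $G=\Z^{(X)}/\langle r_e\colon e\in\mathcal E\rangle$. Let $[p]$ be the class of $(1,p)$. The monoid defined by this weighting contains $H$ by construction, and it is contained in $H$ by Lemma \ref{forest}.
\end{proof}

\section{Weighted zero-sums over finite groups}\label{S4}

The above argument does not carry over to finite quotients of the free group. A finite system may have many more relations than points, and then the absence of short cycles does not control the subgroup generated by the $r_e$. Instead, we solve the relations near each unwanted zero-sum separately and extend every such solution to a finite covering. The problem resembles that of extending partial automorphisms of finite structures while avoiding forbidden configurations \cite{HL}, but no result from that area is used.

\begin{proposition}\label{key}
Let $P$ and $C$ be finite, and let $H\subset\F(P)\times C$ satisfy {\rm(E)}. Let $U\subset H$ be a finite set containing no pair $(a,c)$ with $|a|=1$, and let $(v,c_0)\in(\F(P)\times C)\setminus H$. Then there are a finite weighting $(\Gamma,G,[\,\cdot\,])$ of $P$ and a homomorphism $\iota\colon C\to G$, with values fixed by $\Gamma$, such that
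\[
0\in\sigma_\Gamma(a)+\iota(c)\ \text{ for all }(a,c)\in U,\qquad\text{but}\qquad0\notin\sigma_\Gamma(v)+\iota(c_0).
\]
\end{proposition}

\begin{proof}
Write $v=q_1\cdots q_\ell$ with $q_j\in P$, and $u=(p_{u,1}\cdots p_{u,m_u},c_u)$ for $u\in U$. Call $u$ \emph{short} if $m_u=2$ and \emph{long} if $m_u\ge3$. The remaining elements of $U$ have $m_u=0$.

Let $D=C\rtimes\{\pm1\}$, with product $(c,\varepsilon)(c',\varepsilon')=(c+\varepsilon c',\varepsilon\varepsilon')$. For short $u$, put
\[
t_{u,1}=1_D\qquad\text{and}\qquad t_{u,2}=(-c_u,-1)\in D.
\]
Let $\Phi$ be the free product of $D$ and the free group on symbols $t_{u,i}$, where $u$ is long and $i\in[1,m_u]$. It has a free subgroup of finite index, so it is residually finite. Choose a finite quotient $\Lambda$ of $\Phi$ with the following property: every nontrivial element of $\Phi$ that is a product of at most $6\ell+3$ elements of $D$, free generators, and their inverses has nontrivial image. We regard $D$ as a subgroup of $\Lambda$ and keep the notation $t_{u,i}$ for the images.

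Put $X=\Lambda\times P$, with $\mathsf t(\lambda,p)=p$. A relation is a pair $e=(\lambda,u)\in\Lambda\times U$. It has constant $c_u$ and points
\[
x_{e,i}=(\lambda t_{u,i},p_{u,i})\qquad\text{for }i\in[1,m_u],
\]
and it is short or long if $u$ is. The sets $\lambda D\times P$ are called \emph{blocks}. The two points of a short relation are distinct and lie in one block.

\smallskip
{\bf A1.} Let $k\in[1,2\ell+1]$. There are no distinct long relations $e_1,\ldots,e_k$ and indices $i_h\ne j_h$ such that $x_{e_h,j_h}$ and $x_{e_{h+1},i_{h+1}}$ lie in a common block for all $h$ modulo $k$.

\smallskip
\emph{Proof of} {\bf A1}. Assume that they exist, say $e_h=(\lambda_h,u_h)$. Then
\[
\lambda_{h+1}t_{u_{h+1},i_{h+1}}=\lambda_ht_{u_h,j_h}d_h\quad\text{with }d_h\in D,\qquad\text{whence}\qquad\prod_{h=1}^kt_{u_h,i_h}^{-1}t_{u_h,j_h}d_h=1.
\]
The last equation holds in $\Lambda$ and therefore in $\Phi$. By the normal form in a free product, there is $h<k$ with $d_h=1$ and $(u_h,j_h)=(u_{h+1},i_{h+1})$. Then $e_h=e_{h+1}$, a contradiction. This proves {\bf A1}.

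\smallskip
The case $k=1$ shows that the points of a long relation lie in pairwise distinct blocks. In particular, we have an $H$-system. For a union of blocks $Z$, let $\mathcal T(Z)$ be the bipartite graph whose vertices are the blocks in $Z$ and the long relations with all points in $Z$, each relation being joined to the blocks it meets. By {\bf A1}, $\mathcal T(Z)$ is a forest whenever $Z$ has at most $2\ell$ blocks.

Fix $f=(\lambda_1,\ldots,\lambda_\ell)\in\Lambda^\ell$, and put $y_j=(\lambda_j,q_j)$ for $j\in[1,\ell]$.

\smallskip
{\bf A2.} There is a union $Z_f$ of at most $2\ell$ blocks, containing $y_1,\ldots,y_\ell$, such that no relation has exactly one point outside $Z_f$.

\smallskip
\emph{Proof of} {\bf A2}. For $\ell=0$, take $Z_f=\emptyset$. Otherwise, start with the union $Z$ of the blocks containing the $y_j$. If some relation $e$ has exactly one point outside $Z$, then $e$ is long, and we add the block of this point to $Z$.

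During the first $\ell$ such steps there are at most $2\ell$ blocks, so the graph remains a forest. The relation $e$ meets at least two old blocks, which therefore lay in different components. All new vertices are connected to $e$ through the new block. Hence each step reduces the number of components. This number is positive and initially at most $\ell$, so the process stops after fewer than $\ell$ steps. This proves {\bf A2}.

\smallskip
{\bf A3.} There are a finite abelian group $A$ and a homomorphism $\varphi_f\colon\Z^{(Z_f)}\oplus C\to A$ such that $\varphi_f(r_e)=0$ whenever $X_e\subset Z_f$, and $\varphi_f(y_1+\ldots+y_\ell+c_0)\ne0$.

\smallskip
\emph{Proof of} {\bf A3}. The short relations inside $Z_f$ are the edges of a multigraph on $Z_f$. Let $\mathcal E'$ consist of the edges of a spanning forest of this multigraph, the long relations inside $Z_f$, and the relations without points.

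The system $(Z_f,\mathsf t,\mathcal E')$ is acyclic. Indeed, a cycle has to pass through a long relation. It enters and leaves each long relation in different blocks, and it stays in one block between consecutive long relations. Hence it passes through at least two long relations and yields a closed walk without backtracking in the forest $\mathcal T(Z_f)$, which is impossible.

By Lemma \ref{forest}, the element $y_1+\ldots+y_\ell+c_0$ is nonzero in the finitely generated abelian group $(\Z^{(Z_f)}\oplus C)/\langle r_e\colon e\in\mathcal E'\rangle$. It stays nonzero in some finite quotient $A$. Let $\varphi_f$ be the resulting map.

It remains to consider the short relations not in $\mathcal E'$. The group $D$ acts on the set $A$ by $(c,\varepsilon)\ast\xi=\varphi_f(c)+\varepsilon\xi$. On a block $\mu D\times P\subset Z_f$, with $\mu$ fixed, define $\psi(\mu d,p)=d\ast\varphi_f(\mu d,p)$. For a short relation $e=(\mu d,u)$, we have
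\[
\psi(x_{e,1})=d\ast\varphi_f(x_{e,1})\qquad\text{and}\qquad\psi(x_{e,2})=d\ast\bigl(-\varphi_f(c_u)-\varphi_f(x_{e,2})\bigr).
\]
Thus $\varphi_f(r_e)=0$ if and only if $\psi$ agrees on the two points of $e$. This holds for all edges of the spanning forest, hence for all edges of the multigraph. This proves {\bf A3}.

\smallskip
We now construct the weighting. After taking a direct sum, we may use the same group $A$ for all $f\in\Lambda^\ell$. Choose $m\in\N$ with $m\ge m_u$ for all $u\in U$, and put
\[
W=A^m,\qquad\Omega=\Lambda^\ell\times\Lambda\times W,\qquad G=A^\Omega.
\]
Let $\Gamma$ be the group of all permutations of $\Omega$ of the form
\[
\theta(f,\lambda,w)=(f,\lambda t,\pi_{f,\lambda}(w)),
\]
where $t\in\Lambda$ and the $\pi_{f,\lambda}$ are permutations of $W$. We say that $\theta$ \emph{lies over} $t$. The group $\Gamma$ acts on $G$ by $g\mapsto g\circ\theta^{-1}$, so the orbit of $g$ is $\{g\circ\theta\colon\theta\in\Gamma\}$. For $p\in P$, $c\in C$, and $w=(w_1,\ldots,w_m)$, define
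\[
[p](f,\lambda,w)=\begin{cases}\varphi_f(\lambda,p)&\text{if }(\lambda,p)\in Z_f,\\ w_1&\text{otherwise,}\end{cases}\qquad\quad\iota(c)(f,\lambda,w)=\varphi_f(c).
\]
The elements $\iota(c)$ are fixed by $\Gamma$.

Let $u\in U$. We construct $\theta_i\in\Gamma$ lying over $t_{u,i}$ such that
\[
\sum_{i=1}^{m_u}[p_{u,i}]\circ\theta_i+\iota(c_u)=0.\tag{$*$}
\]
The permutations of $W$ can be chosen separately for each pair $(f,\lambda)$. Fix such a pair, put $e=(\lambda,u)$, and let $k$ be the number of points of $e$ outside $Z_f$. At $(f,\lambda,w)$, an index $i$ with $x_{e,i}\in Z_f$ contributes $\varphi_f(x_{e,i})$ to $(*)$, whichever permutation is chosen. If $k=0$, the left side of $(*)$ therefore has the value $\varphi_f(r_e)=0$.

Otherwise, $k\ge2$ by {\bf A2}. Let $b$ be the sum of $\varphi_f(c_u)$ and the contributions of the points in $Z_f$. Each of the $k$ maps $W\to A$ given by
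\[
w_1,\quad\ldots,\quad w_{k-1},\quad-b-w_1-\ldots-w_{k-1}
\]
takes all values equally often, so it is the first coordinate of a permutation of $W$. Using these permutations for the $k$ remaining indices gives $(*)$ at all $(f,\lambda,w)$.

Finally, let $\theta_1,\ldots,\theta_\ell\in\Gamma$ be arbitrary, with $\theta_j$ lying over $\lambda_j$. Put $f=(\lambda_1,\ldots,\lambda_\ell)$. At any element $(f,1,w)\in\Omega$, the function $\sum_j[q_j]\circ\theta_j+\iota(c_0)$ has the value $\varphi_f(y_1+\ldots+y_\ell+c_0)\ne0$. Hence $0\notin\sigma_\Gamma(v)+\iota(c_0)$.
\end{proof}

The complement of a monoid is usually infinite, while Proposition \ref{key} excludes a single pair. The constants allow us to encode infinitely many elements by one pair.

\begin{theorem}\label{finite}
For a submonoid $H\subset F=\F(P)$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is defined by a finite weighting.
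\item[(b)] $H$ satisfies {\rm(E)}, $H\subset F$ is a root extension, and $H$ is a {\rm C}-monoid defined in $F$.
\end{enumerate}
If $P$ is finite, then the last condition in {\rm(b)} can be omitted.
\end{theorem}

\begin{proof}
The final assertion follows from Lemma \ref{dickson}.

(a) $\Rightarrow$ (b) The law (E) holds by Theorem \ref{general}, and $p^{\exp(G)}\in H$ for all $p\in P$. Since $\sigma_\Gamma(a)=\sigma_\Gamma(b)$ implies $a\sim b$, there are finitely many classes.

(b) $\Rightarrow$ (a) Let $P_0\subset P$ be a finite set of representatives of the elements of $P$ under $\sim$. A weighting defining $H\cap\F(P_0)$ extends to one defining $H$ if we give every $p\in P$ the value of its representative. So we may suppose that $P$ is finite. Let $N$ be as in Lemma \ref{dickson}. For $Q\subset P$, let
\[
\pi_Q\colon F\to\F(P\setminus Q)\times(\Z/N\Z)^Q
\]
be the homomorphism which reduces the exponents of the elements of $Q$ modulo $N$.

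The monoid $\pi_Q(H)$ satisfies (E). Indeed, suppose that $p_1\cdots p_mq_1\cdots q_k\in H$ and $p_ib_i\in H$, where $p_i\in P\setminus Q$, $q_j\in Q$, and $b_i\in F$. Since $q_jq_j^{N-1}\in H$, the law (E) for $H$ gives $b_1\cdots b_m(q_1\cdots q_k)^{N-1}\in H$. The image of this element is the required pair.

For $a\in F$, define its \emph{reduction} by replacing each exponent $\mathsf v_p(a)\ge N$ with the congruent number modulo $N$ in $\{N,\ldots,2N-1\}$. Every element is equivalent to its reduction, and there are finitely many reductions.

Let $v\notin H$ be a reduction, and put $Q_0=\{p\in P\colon\mathsf v_p(v)\ge N\}$. If $\pi_{Q_0}(v)=\pi_{Q_0}(h)$ with $h\in H$, then $v$ is the reduction of $h\prod_{q\in Q_0}q^N\in H$, which is impossible. Hence there is a maximal set $Q$ with
\[
Q_0\subset Q\subset P\qquad\text{and}\qquad\pi_Q(v)\notin\pi_Q(H).
\]

Assume that $\pi_Q(H)$ contains a pair $(p,c)$ with $p\in P\setminus Q$. By (E) with $m=1$, if $(pa,c')\in\pi_Q(H)$, then $(a,c'-c)\in\pi_Q(H)$. Since $Nc=0$ and $(p^N,0)\in\pi_Q(H)$, it follows that
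\[
(p^Na,c')\in\pi_Q(H)\iff(a,c')\in\pi_Q(H).
\]
So membership in $\pi_Q(H)$ depends on the exponent of $p$ only modulo $N$. Then $Q\cup\{p\}$ has the same property as $Q$, contradicting maximality.

We can therefore apply Proposition \ref{key} to $\pi_Q(H)$, the image $U$ of a finite generating set of $H$, and the pair $\pi_Q(v)$. Extend the resulting weighting to $P$ by letting $[q]$, for $q\in Q$, be the image under $\iota$ of the $q$-th unit vector. Whenever $\pi_Q(b)=(a,c)$, we have $\sigma_\Gamma(b)=\sigma_\Gamma(a)+\iota(c)$.

The monoid $H_v$ defined by this weighting thus contains $H$, and it contains no $b$ with $\pi_Q(b)=\pi_Q(v)$. In particular, it contains no element with reduction $v$. So $H$ is the intersection of the finitely many $H_v$, and Lemma \ref{basic}.1 completes the proof.
\end{proof}

\begin{corollary}\label{approx}
Let $P$ be finite, let $H\subset\F(P)$ satisfy {\rm(E)}, and let $T\subset\F(P)$ be finite. Then $H\cap T=H_1\cap T$ for some monoid $H_1$ defined by a finite weighting.
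\end{corollary}

\begin{proof}
Put $Q=P\cap H$, and let $a'$ arise from $a\in\F(P)$ by deleting all factors from $Q$. By (E) with $m=1$, we have $a\in H$ if and only if $a'\in H$. For each $v\in T\setminus H$, apply Proposition \ref{key} with $C=0$ to $H\cap\F(P\setminus Q)$, the set $U=\{a'\colon a\in T\cap H\}$, and $v'$. Put $[q]=0$ for $q\in Q$, and intersect the resulting monoids.
\end{proof}

\section{Norm monoids of Galois number fields}\label{S5}

Let $K$ be a Galois number field with ring of integers $\mathcal O_K$ and class group $\Cl(K)$. Its norm monoid is
\[
\mathsf N(K)=\{|\mathsf N_{K/\Q}(\alpha)|\colon0\ne\alpha\in\mathcal O_K\}\subset\N=\F(\mathbb P),
\]
where $\mathbb P$ is the set of prime numbers. For every completely split prime $p$, fix a prime ideal $\mathfrak p_p$ above $p$. For such primes, the ideals of norm $p_1\cdots p_\ell$ are the products $\prod_i\gamma_i\mathfrak p_{p_i}$ with $\gamma_i\in\Gal(K/\Q)$. Hence, for any set $P$ of completely split primes, the divisor-closed submonoid $\mathsf N(K)\cap\F(P)$ is defined by the weighting
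\[
\bigl(\Gal(K/\Q),\ \Cl(K),\ p\mapsto[\mathfrak p_p]\bigr).
\]
This observation underlies \cite[Theorem 7.1]{BMOS} and \cite[Theorem 3.2]{GHZ}. The exchange law holds for the other primes as well.

\begin{lemma}\label{normlaw}
The monoid $\mathsf N(K)\subset\F(\mathbb P)$ satisfies {\rm(E)}, and the inclusion is a root extension.
\end{lemma}

\begin{proof}
Clearly, $p^{[K:\Q]}\in\mathsf N(K)$. Let $\alpha,\beta_1,\ldots,\beta_m\in\mathcal O_K$ have absolute norms $p_1\cdots p_m$ and $p_1a_1,\ldots,p_ma_m$. Write $\alpha\mathcal O_K=\mathfrak q_1\cdots\mathfrak q_k$ with prime ideals $\mathfrak q_j$. Then $k\le m$, and after renumbering, $\mathfrak q_j$ lies above $p_j$. Some prime ideal above $p_j$ contains $\beta_j$, so after replacing $\beta_j$ by a conjugate we have $\beta_j\in\mathfrak q_j$ for $j\le k$. Now $\beta_1\cdots\beta_m/\alpha$ is integral and has absolute norm $a_1\cdots a_m$.
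\end{proof}

For the converse, we have to place a given module inside a class group. We use ambiguous classes generated by ramified primes. This is a classical method of genus theory (see \cite{RZ}, and \cite{Cor} for the realization of finite abelian groups within class groups). We include a proof because we need to keep track of the Galois action.

\begin{proposition}\label{embed}
Let $\Sigma$ be a finite symmetric group and $G$ a finite $\Sigma$-module. Then there are a Galois number field $K$, an epimorphism $\Gal(K/\Q)\to\Sigma$, and a $\Gal(K/\Q)$-equivariant monomorphism $G\to\Cl(K)$.
\end{proposition}

\begin{proof}
Choose $M\ge2$ with $MG=0$, and put $R=(\Z/M\Z)[\Sigma]$. Let $\chi_1,\ldots,\chi_k$ be the homomorphisms $G\to\Z/M\Z$. Then
\[
g\mapsto\Bigl(\sum_{s\in\Sigma}\chi_i(s^{-1}g)\,s\Bigr)_{i\in[1,k]}
\]
is an equivariant monomorphism $G\to R^k$. So it suffices to embed $R^k$.

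By a theorem of Hilbert, there is a Galois number field $L$ with group $\Sigma$. Put $d=M|\Sigma|$ and $t=kM^d$. By Chebotarev's Theorem, there are distinct primes $q_1,\ldots,q_t\equiv1\bmod M$ that split completely in the Hilbert class field of $L$. They split completely in $L$, and the prime ideals of $L$ above them are principal.

For each $j$, choose a Dirichlet character of order $M$ modulo $q_j$. The product of these characters defines a cyclic field $L_1$ of degree $M$ in which every $q_j$ is totally ramified. Hence $L\cap L_1=\Q$, and $K=LL_1$ has degree $d$ and Galois group $\Sigma\times\langle\tau\rangle$, where $\langle\tau\rangle=\Gal(K/L)$.

Let $I$ be the group of fractional ideals generated by the prime ideals $\mathfrak Q$ of $K$ above $q_1,\ldots,q_t$. These are totally ramified over $L$. Therefore $\tau$ acts trivially on $I$, we have $I\cong\Z[\Sigma]^t$, and every $\mathfrak Q^M$ is principal. This gives an equivariant homomorphism
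\[
R^t\cong I/I^M\longrightarrow\Cl(K).
\]
Let $Y$ be its kernel. The group $J=\{\alpha\in K^\times\colon\alpha\mathcal O_K\in I\}$ maps onto $Y$. Its subgroup $J\cap L$ maps to zero, since the valuation at $\mathfrak Q$ of an element of $L^\times$ is divisible by $M$. On the other hand, $\alpha\mapsto\tau(\alpha)/\alpha$ embeds $J/(J\cap L)$ into $\mathcal O_K^\times$. By Dirichlet's Unit Theorem, $Y$ is generated by at most $d$ elements, whence $|Y|\le M^d$.

Now $R^t$ is the direct sum of $M^d$ copies of $R^k$, and $Y$ has fewer than $M^d$ nonzero elements. So one of the copies meets $Y$ trivially and embeds into $\Cl(K)$.
\end{proof}

We extend any map $\nu\colon P\to\mathbb P$ to a homomorphism $\nu\colon\F(P)\to\N$.

\begin{theorem}\label{fields}
Let $P$ be finite or countable, and let $H\subset\F(P)$ be a submonoid. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is defined by a finite weighting.
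\item[(b)] There are a Galois number field $K$ and an injection $\nu$ from $P$ into the set of primes splitting completely in $K$ such that $H=\nu^{-1}(\mathsf N(K))$.
\end{enumerate}
If $P$ is finite, then they are also equivalent to each of the following.
\begin{enumerate}
\item[(c)] There are a Galois number field $K$ and an injection $\nu\colon P\to\mathbb P$ such that $H=\nu^{-1}(\mathsf N(K))$.
\item[(d)] $H$ satisfies {\rm(E)} and contains a power of every $p\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw (b) $\Rightarrow$ (a) at the beginning of this section. Suppose that (a) holds. By Lemma \ref{basic}.2, we may assume that the group of weights is a symmetric group. Choose $K$ and $G\subset\Cl(K)$ by Proposition \ref{embed}. Every ideal class contains infinitely many unramified prime ideals of degree one, and these lie above completely split primes. So we can choose distinct completely split primes $\nu(p)$ and prime ideals $\mathfrak p_{\nu(p)}$ in the classes $[p]$. This gives (b).

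For finite $P$, the implication (b) $\Rightarrow$ (c) is clear, (c) $\Rightarrow$ (d) follows from Lemma \ref{normlaw}, and (d) $\Rightarrow$ (a) follows from Theorem \ref{finite}.
\end{proof}

In particular, multiplicativity and the exchange law account for all implications between norms that are valid for every Galois number field and every choice of primes.

\begin{corollary}
Let $P$ be finite, let $u_1,\ldots,u_k,v\in\F(P)$, and let $H$ be the smallest submonoid that contains $u_1,\ldots,u_k$ and satisfies {\rm(E)}. Then $v\in H$ if and only if, for all Galois number fields $K$ and all injections $\nu\colon P\to\mathbb P$,
\[
\nu(u_1),\ldots,\nu(u_k)\in\mathsf N(K)\quad\Longrightarrow\quad\nu(v)\in\mathsf N(K).
\]
\end{corollary}

\begin{proof}
If $v\in H$, use Lemma \ref{normlaw}. If $v\notin H$, apply Corollary \ref{approx} with $T=\{u_1,\ldots,u_k,v\}$, and then Theorem \ref{fields}.
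\end{proof}

\section{Numerical monoids, C-monoids, and non-abelian groups}\label{S6}

Lam and Leung \cite{LL} proved that the lengths of the vanishing sums of $n$-th roots of unity form the additive monoid generated by the prime divisors of $n$. For the vanishing sums in one orbit of an arbitrary finite group, there is no restriction on the monoid of lengths.

\begin{corollary}\label{numerical}
Let $S\ne\{0\}$ be a submonoid of $(\N_0,+)$. Then there are a Galois number field $K$ and a prime $p$, splitting completely in $K$, such that
\[
S=\{k\in\N_0\colon p^k\in\mathsf N(K)\}.
\]
\end{corollary}

\begin{proof}
For $|P|=1$, the law (E) says that $s_1+\ldots+s_m-m\in S$ whenever $m,s_1,\ldots,s_m\in S\setminus\{0\}$. This holds because some nonempty subsum of $s_1+\ldots+s_m$ is a positive multiple of $m$. Now apply Theorem \ref{fields}.
\end{proof}

For $|P|\ge2$, the exchange law can fail. For example, the monoid generated by $p^2$, $pq$, and $q^3$ does not contain $q^2$. For C-monoids, however, a change of the embedding restores the law. This yields a converse to the fact that monoids of weighted zero-sum sequences over finite groups are C-monoids (\cite[Theorem 3.10]{BMOS}, \cite[Theorem 5.1]{GHZ}). A monoid is \emph{simplicial affine} if it is isomorphic to a submonoid of some $\N_0^s$ containing a positive multiple of every unit vector.

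\begin{theorem}\label{Cmon}\
\begin{enumerate}
\item Let $H$ be a {\rm C}-monoid defined in $\F(P)$. Then there are an abelian group $G$, a subgroup $\Gamma\subset\Aut(G)$, a finite subset $G_0\subset G$, and a transfer homomorphism $H\to\B_\Gamma(G_0)$. It can be chosen to be an isomorphism if $P$ is finite, and $G$ can be chosen finite if $H\subset\F(P)$ is a root extension.
\item For a monoid $B$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $B$ is simplicial affine.
\item[(b)] $B\cong\B_\Gamma(G_0)$ for a finite abelian group $G$, a subset $G_0\subset G$, and a subgroup $\Gamma\subset\Aut(G)$.
\item[(c)] The same holds with a nonempty subset $\Gamma\subset\End(G)$.
\item[(d)] $B\cong\mathsf N(K)\cap\F(P)$ for a Galois number field $K$ and a finite set $P\subset\mathbb P$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $P_0\subset P$ be a finite set of representatives under $\sim$. Then $H$ is the preimage of $H\cap\F(P_0)$ under $\F(P)\to\F(P_0)$, so there is a transfer homomorphism between these monoids. We may thus suppose that $P$ is finite.

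Since there are finitely many classes, there is $N\in\N$ with $a^N\sim a^{2N}$ for all $a\in\F(P)$. Put $k=N+1$ and $H_1=\{u^k\colon u\in H\}\cong H$. We verify (E) for $H_1$. Suppose that
\[
p_1\cdots p_m=u^k\qquad\text{and}\qquad p_ia_i=u_i^k,\qquad\text{with }u,u_1,\ldots,u_m\in H.
\]
As $p_i$ divides $u_i$, the element $b=u_1\cdots u_m$ is divisible by $u^{N+1}$ in $\F(P)$. Therefore $u^{-1}b\sim u^{N-1}b\in H$. It follows that $u^{-1}b\in H$ and $a_1\cdots a_m=(u^{-1}b)^k\in H_1$.

Since $H_1\cap P=\emptyset$, the assertions follow from Theorems \ref{general} and \ref{finite} and from Lemma \ref{basic}.3.

2. Each of (b), (c), and (d) exhibits a root extension from $B$ to a free abelian monoid of finite rank, so it implies (a). By 1, (a) implies (b) and hence (c). Theorem \ref{fields}, applied to $H_1$, shows that (a) implies (d).
\end{proof}

We turn to non-abelian groups. Here the exchange law describes the possible patterns of products of conjugacy classes and of tensor products.

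\begin{theorem}
Let $P$ be finite. For a submonoid $H\subset\F(P)$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ satisfies {\rm(E)} and contains a power of every $p\in P$.
\item[(b)] There are a finite group $\Pi$ and conjugacy classes $(\mathcal K_p)_{p\in P}$ of $\Pi$ such that $p_1\cdots p_\ell\in H$ if and only if $1\in\mathcal K_{p_1}\cdots\mathcal K_{p_\ell}$.
\item[(c)] There are a finite group $\Pi$ and irreducible complex representations $(V_p)_{p\in P}$ of $\Pi$ such that $p_1\cdots p_\ell\in H$ if and only if $V_{p_1}\otimes\ldots\otimes V_{p_\ell}$ has a nonzero invariant vector.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in\F(P)$, we write $\mathcal K_a$ and $V_a$ for the corresponding products.

(b) $\Rightarrow$ (a) Clearly, $p^{|\Pi|}\in H$. Suppose that $x_1\cdots x_m=1$ with $x_i\in\mathcal K_{p_i}$, and that $p_ia_i\in H$. Since $\mathcal K_{a_i}$ is invariant under conjugation, it contains $x_i^{-1}$. Hence $1=x_m^{-1}\cdots x_1^{-1}\in\mathcal K_{a_1\cdots a_m}$.

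(c) $\Rightarrow$ (a) A tensor power of $V_p$ contains the trivial representation $(\det V_p)^{\otimes|\Pi|}$. If $p_ia_i\in H$, then the dual of $V_{p_i}$ embeds into $V_{a_i}$. So the dual of $V_{p_1\cdots p_m}$ embeds into $V_{a_1\cdots a_m}$, and (E) follows.

(a) $\Rightarrow$ (b), (c) By Theorem \ref{finite}, $H$ is defined by a finite weighting. The orbits $\Gamma[p]$ are conjugacy classes of $G\rtimes\Gamma$, which gives (b).

Let $\widehat G$ be the character group of $G$. Then $\widehat G\rtimes\Gamma$ acts on the space $V_p$ with basis $(b_g)_{g\in\Gamma[p]}$ by $\chi b_g=\chi(g)b_g$ and $\gamma b_g=b_{\gamma g}$. This representation is irreducible, being a sum of distinct characters of $\widehat G$ that are permuted transitively. The $\widehat G$-invariants of $V_a$ are spanned by the tensors $b_{g_1}\otimes\ldots\otimes b_{g_\ell}$ with $\sum_ig_i=0$. If such tensors exist, their sum is also $\Gamma$-invariant. This gives (c).
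\end{proof}

A sequence over a group is a \emph{product-one sequence} if its terms can be ordered so that their product is $1$. The monoids of these sequences are studied in \cite{CDG,FZ,Oh}.

\begin{corollary}\label{productone}
The monoid of product-one sequences over a subset $P$ of a finite group is defined by a finite weighting with $[\,\cdot\,]$ injective. Thus, after renaming the terms, it equals $\B_\Gamma(G_0)$ for a finite abelian group $G$ and a subgroup $\Gamma\subset\Aut(G)$. It is also isomorphic to a divisor-closed submonoid of the norm monoid of a Galois number field.
\end{corollary}

\begin{proof}
Suppose that $p_1,\ldots,p_m$ have product $1$ in this order, and that all $p_ia_i$ are product-one sequences. By a cyclic shift, $a_i$ can be ordered to have product $p_i^{-1}$. Concatenating $a_m,\ldots,a_1$ proves (E). Every $p\in P$ has a power that is a product-one sequence, and only the identity element is a product-one sequence of length one. Now apply Theorem \ref{fields} and Lemma \ref{basic}.3.
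\end{proof}

\begin{remark}
Non-abelian groups of weights cannot be avoided in Theorems \ref{general} and \ref{finite}. Suppose that $p^2q,\,p^2r,\,rs\in H$. Then $[q]=-(\gamma_1+\gamma_2)[p]$ and $[s]=(\gamma_3+\gamma_4)[p]$ for suitable $\gamma_i\in\Gamma$. If $\Gamma$ is abelian, then $(\gamma_3+\gamma_4)[q]+(\gamma_1+\gamma_2)[s]=0$, whence $q^2s^2\in H$.

Now let $\Gamma$ be free on $\alpha$ and $\beta$, let $G=\Z[\Gamma]$, and put $[p]=1$, $[q]=-(1+\alpha)$, and $[s]=-[r]=1+\beta$. Then $p^2q,\,p^2r,\,rs\in H$. If $q^2s^2\in H$, then finitely many $\alpha$-edges and $\beta$-edges of the Cayley tree would cover the same vertices and so form a finite subgraph without leaves. Hence $q^2s^2\notin H$. By Corollary \ref{approx}, this pattern also occurs for a finite weighting.
\end{remark}

\begin{problem}\
\begin{enumerate}
\item Characterize the monoids defined by finite weightings with an abelian group $\Gamma$.
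\item In Theorem \ref{fields}, the primes $\nu(p)$ depend on the field. If $P$ is finite, can they be prescribed in advance?
\end{enumerate}
\end{problem}

\end{document}
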